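# Expanding solutions to the Euler–Korteweg and Navier–Stokes–Korteweg equations with a vacuum free boundary: well-posedness, global existence and vanishing capillarity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a compressible capillary fluid surrounded by vacuum, in any dimension and without symmetry. The capillarity coefficient is proportional to $\rho^s$ with $s>-1$, so the dispersion degenerates on the moving boundary. For a class of polytropic pressures we prove that the free boundary problem is locally well posed for smooth droplets of any size and vorticity, and we construct global expanding solutions. This covers the inviscid two-dimensional shallow water equations with surface tension and a moving contact line of zero angle. The estimates are uniform in a degenerate viscosity and, under the physical vacuum condition, also in the capillarity. They yield the inviscid and zero-capillarity limits with rates that are uniform in time for expanding flows.

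The method resembles that of Hu, Xin and Yuan for radial viscous flows: differentiate the equations with an operator built on the divergence, chosen so that it passes through every degenerate stress.

## 1. Introduction

Let a capillary fluid occupy a bounded moving domain $\Omega(t)\subset\mathbb R^n$, $n\ge1$. Its density $\rho$ and velocity $u$ satisfy

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0&\text{in }\Omega(t),\\
\rho(u_t+u\cdot\nabla u)+\nabla p=\rho\nabla\big(\kappa\Delta\rho+\tfrac12\kappa'|\nabla\rho|^2\big)+\operatorname{div}(\mu S(u))&\text{in }\Omega(t),\\
\rho>0\ \text{ in }\Omega(t),\qquad \rho=0\ \text{ on }\partial\Omega(t),\\
\partial\Omega(t)\text{ moves with velocity }u.
\end{cases}\tag{1.1}
$$

We take

$$
\kappa=\varepsilon^2\rho^s,\quad p=A\rho^\gamma,\quad \mu=\varepsilon\nu\rho^{(s+3)/2},\quad S(u)=\nabla u+\nabla u^T+(s+1)\operatorname{div}u\,I,
$$

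with $s>-1$, $\gamma>1$, $\varepsilon>0$ and $A,\nu\ge0$. The two viscosities satisfy the Bresch–Desjardins relation. Our main interest is the Euler–Korteweg system, $\nu=0$. Put

$$
\alpha=\frac2{s+1},\quad \beta=\frac n\alpha,\quad h=\rho^{1/\alpha},\quad k=\alpha(\gamma-1),\quad c=\frac{A\gamma}{\gamma-1}.
$$

Then $\rho^{-1}\nabla p=c\nabla h^k$. **We assume throughout that $k$ is an integer.** If $A=0$ we set $k=1$. If $k=1$ we also allow $\varepsilon=0$. The vacuum condition is

$$
h\in C^\infty(\overline{\Omega(t)}),\qquad \partial_{\mathbf n}h<0\ \text{ on }\partial\Omega(t).\tag{1.2}
$$

Under (1.2) the capillary acceleration of the boundary is finite and in general nonzero. All stresses are $O(\rho)$, so no further boundary condition is needed. Two cases deserve mention.

- If $n=2$, $s=0$, $\gamma=2$, then (1.1) is the shallow water system with surface tension, and (1.2) says that the contact angle is zero.
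- If $k=1$, then (1.2) is the physical vacuum condition, and $\mu$ is proportional to $\rho^\gamma$.

### 1.1. Previous work

**1.1.1. Korteweg fluids and degenerate dispersion.** Away from vacuum, Benzoni-Gavage, Danchin and Descombes [4] proved local well-posedness of the Euler–Korteweg system. Audiard and Haspot [3] obtained global solutions for small irrotational data. With vacuum, the theory concerns mainly weak solutions [2, 5, 9], which do not track the interface. Li, Liu and Peschka [18] treated a moving contact line in one dimension, with viscosity and a nonzero contact angle.

Degenerate dispersion can cause ill-posedness [1]. Well-posedness is known for some one-dimensional degenerate KdV and Schrödinger equations [8, 13], and for the one-dimensional Green–Naghdi equations with a moving shoreline [17]. We know of no earlier well-posedness result for (1.1)–(1.2) with $\varepsilon>0$ and $\nu=0$, in any dimension.

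**1.1.2. Vacuum boundaries without capillarity.** The Euler equations with a physical vacuum are locally well posed by the work of Coutand and Shkoller [7], Jang and Masmoudi [16], and Ifrim and Tataru [15]. Sideris [24] found global affine motions. Hadžić and Jang [11] and Shkoller and Sideris [23] proved stability results for them; see also [21].

For degenerate viscosities, Chen, Zhang and Zhu [6] constructed large radial solutions. Hu, Xin and Yuan [14] considered radial flows with viscosity proportional to $\rho^\gamma$. They proved global existence near affine motions, and an inviscid limit on bounded time intervals.

### 1.2. Affine solutions and motivations

Let $k=1$ and $\nu=0$. Then $h=R^{-\beta}(1-|x|^2/R^2)$ and $u=\dot Rx/R$ solve (1.1) if

$$
\ddot R=4\alpha(n+\alpha)\varepsilon^2R^{-2\beta-3}+2cR^{-\beta-1}.\tag{1.3}
$$

If $\varepsilon^2+c>0$, conservation of energy for (1.3) shows that $R(t)/t$ has a positive limit. So a droplet spreads even without pressure. It is natural to ask whether such motions belong to a well-posed evolution, and whether they are stable.

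The obstacle is that capillarity acts like a degenerate Schrödinger operator and gives no smoothing. Commuting it with an ordinary normal or tangential derivative loses regularity. A milder difficulty is met in [14], where $\partial_x^N$ produces an uncontrollable term. The remedy there is to use $\partial_x^{N-1}(x\operatorname{div})$, which is compatible with both pressure and viscosity. A different operator plays a similar role here.

## 2. Main results

### 2.1. Lagrangian reformulation and rescaling

Let $B$ be the unit ball, $d=1-|y|^2$ and $\mathcal S=C^\infty(\overline B)$. An *embedding* means a smooth orientation-preserving embedding of $\overline B$ into $\mathbb R^n$.

*Admissible data* are an embedding $\eta_0$, a velocity $\eta_1\in\mathcal S^n$, and a strictly positive $g_0\in\mathcal S$. For an embedding $X$ set

$$
h=h[X]=d\,g_0\,(\det\partial X)^{-1/\alpha}.
$$

Every smooth initial state that satisfies (1.2) on a domain diffeomorphic to $\overline B$ arises in this way, with $X=\eta_0$.

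We write $\partial$ for derivatives in $y$. The symbols $\nabla$, $\operatorname{div}$, $\Delta$ denote derivatives in $x=X(y)$. Define

$$
\mathcal K[X]=\alpha\nabla\big(h\Delta h+\tfrac\alpha2|\nabla h|^2\big),\qquad
\mathcal V[X]U=h\operatorname{div}S(U)+(\alpha+1)S(U)\nabla h.
$$

In terms of the flow map $\eta$, problem (1.1) reads

$$
\eta_{tt}=\varepsilon^2\mathcal K[\eta]+\varepsilon\nu\,\mathcal V[\eta]\eta_t-c\nabla h^k,\qquad(\eta,\eta_t)|_{t=0}=(\eta_0,\eta_1).\tag{2.1}
$$

A *smooth solution* on an interval $I$ is a solution $\eta\in C^\infty(I\times\overline B)$ for which every $\eta(t)$ is an embedding. It is *linearly expanding* if $I=[0,\infty)$ and $\eta(t)/(1+t)$ converges in $\mathcal S^n$ to an embedding. In that case $\|\rho(t)\|_{L^\infty}\simeq(1+t)^{-n}$.

We treat the local and global problems together. For $\tau\in[0,1)$ put $\ell=1-\tau$, and consider

$$
X_{\tau\tau}=\mathcal F:=\sigma^2\mathcal K[X]+\nu\sigma\mathcal V[X]X_\tau-\alpha\varsigma^2\nabla h+\frac\sigma\ell\nabla(z_1h+z_2h^k),\tag{2.2}
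$$

with $(X,X_\tau)|_{\tau=0}=(X_0,X_1)$. Here

$$
\sigma=e_1^2\ell^{b_1},\qquad\varsigma=e_2\ell^{b_2},\qquad\nu=e_3^2,\qquad z_1,z_2\in C_b([0,1)).
$$

The parameters are $\pi=(e_1,e_2,e_3,z_1,z_2,X_0,X_1,g_0)$. Equation (2.1) takes the form (2.2) in two ways.

**(L)** Set $X(\tau)=\eta(T\tau)$. Then $b_1=b_2=0$, $e_1^2=T\varepsilon$, $z_1=0$, $X_0=\eta_0$ and $X_1=T\eta_1$.

- If $k=1$, take $\alpha e_2^2=T^2c$ and $z_2=0$.
- If $k\ge2$, take $e_2=0$ and $z_2=-Tc\,\ell/\varepsilon$.

**(G)** Set $\eta(t)=(1+\Lambda t)X(\tau)$ with $\tau=\Lambda t/(1+\Lambda t)$ and $\Lambda>0$. Then

$$
\eta_t=\Lambda(X+\ell X_\tau),\qquad\eta_{tt}=\Lambda^2\ell^3X_{\tau\tau}.\tag{2.3}
$$

The quantities $h$, $\mathcal K$, $\mathcal V$ are homogeneous in $X$ of degrees $-\beta$, $-2\beta-3$, $-\beta-2$. Also $\mathcal V[X]X=2(\alpha+1)(1+\beta)\nabla h$. Hence (2.2) holds with

$$
b_1=\beta,\quad b_2=\tfrac\beta2-1,\quad e_1^2=\varepsilon/\Lambda,\quad z_1=2(\alpha+1)(1+\beta)\nu,\quad X_0=\eta_0,\quad X_1=\eta_1/\Lambda-\eta_0.
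$$

- If $k=1$, take $\alpha e_2^2=c/\Lambda^2$ and $z_2=0$.
- If $k\ge2$, take $e_2=0$ and $z_2=-c(\varepsilon\Lambda)^{-1}\ell^{(k-1)\beta-1}$. This is bounded when $(k-1)n\ge\alpha$.

### 2.2. Main theorems

Neighbourhoods of data refer to the topology of $\mathcal S$.

**Theorem 2.1 (Local well-posedness).** *For all admissible data there is $T_*>0$ such that (2.1) has a smooth solution on $[0,T_*]$. Smooth solutions are unique. The same $T_*$ serves for all nearby data and nearby $(\varepsilon,\nu)$, and the solution depends smoothly on the data.*

**Theorem 2.2 (Global existence).**

1. *Assume $k=1$ or $(k-1)n\ge\alpha$. Let $\eta_0,g_0$ be admissible. Let $U\in\mathcal S^n$ be such that $(1-\tau)\eta_0+\tau U$ is an embedding for every $\tau\in[0,1]$. Then there are $\Lambda_0,\nu_0>0$ such that, for $\Lambda\ge\Lambda_0$ and $0\le\nu\le\nu_0$, the solution with $\eta_1=\Lambda U$ is linearly expanding.*
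2. *Assume $k=1$, and let $\bar\eta$ be any linearly expanding solution with $\nu=0$. Then all nearby data and nearby nonnegative $(\varepsilon,\nu,c)$ give linearly expanding solutions $\eta$. For each $m$, the quantity $\sup_{t\ge0}\|\eta_t-\bar\eta_t\|_{C^m}$ tends to zero with the perturbation.*

**Theorem 2.3 (Vanishing viscosity and capillarity).** *Fix the data. Let $\eta^{\varepsilon_0,0}$ be an inviscid solution as in Theorem 2.1, with $I=[0,T_*]$, or as in Theorem 2.2, with $I=[0,\infty)$. If $k=1$, the value $\varepsilon_0=0$ is allowed. For $(\varepsilon,\nu)$ near $(\varepsilon_0,0)$ the solution $\eta^{\varepsilon,\nu}$ exists on $I$, and for every $m$,*

$$
\sup_{t\in I}\|\partial_t\eta^{\varepsilon,\nu}-\partial_t\eta^{\varepsilon_0,0}\|_{C^m(\overline B)}\le C_m\big(|\varepsilon^2-\varepsilon_0^2|+\varepsilon\nu\big).
$$

**Remark 2.1.** For two-dimensional shallow water, $n=\alpha=k=2$, so Theorem 2.2(1) applies. Theorem 2.2(2) gives the stability of the droplets (1.3), including those released from rest. Theorem 2.3 with $\varepsilon_0=0$ gives convergence to Euler flows with a physical vacuum, free boundary included.

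**Remark 2.2.** We work in $C^\infty$ and allow a loss of derivatives. We do not treat non-integer $k$, domains of other topology, or global existence for $1<k<1+\alpha/n$.

### 2.3. Strategy and main ideas

**2.3.1. The commuting operator.** Define

$$
\operatorname{Div}V=h\operatorname{div}V+\alpha V\cdot\nabla h,\qquad
\mathcal L=\nabla\operatorname{Div},\qquad \mathcal D=\operatorname{Div}\nabla,
$$

$$
(\mathcal CV)_i=h^{-\alpha}\nabla_j\big(h^{\alpha+1}(\nabla_jV_i-\nabla_iV_j)\big),\qquad \mathcal M=\mathcal L+\mathcal C.
$$

The principal parts of the linearized pressure, viscosity and capillarity are all built from $\operatorname{Div}$, $\nabla$ and $\mathcal C$. The powers $\mathcal M^j$ pass through each of them exactly, and in this they resemble the operator of [14]. Their coercivity comes from normal derivative estimates, in which each normal derivative raises the first-order coefficient by one.

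These operators and the weighted scale below come from Ifrim and Tataru [15]. We reprove their coercivity because we need tame bounds and solvability. The pairing of velocity with density gradient goes back to [4]. A related factorization of fourth-order operators appears for diffusions in [20].

**2.3.2. Expansion.** The change of variables (G) is Serre's [22], and the condition on $U$ is a form of Grassin's [10]. It turns the global problem into one on $[0,1)$ with singular coefficients. Time weights then create a damping of size $1/\ell$, which absorbs the one non-integrable term.

**2.3.3. Construction.** The flow map loses derivatives, so we use the Nash–Moser theorem [12], as Makino [19] did for radial vacuum problems.

### 2.4. Structure of the paper

Section 3 contains the weighted inequalities and the elliptic theory. Sections 4 and 5 prove the basic and higher-order estimates for the linearized equation. Section 6 proves the theorems.

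## 3. Preliminaries

### 3.1. Inequalities

For $a\in\{\alpha-1,\alpha\}$ set

$$
\|f\|_{N,a}^2=\sum_{j\le N}\int_Bd^{a+j}|\partial^jf|^2dy,\qquad \|f\|_N=\|f\|_{N,\alpha},\qquad[f]_N=\sum_{j\le N}\sup_Bd^{j/2}|\partial^jf|.
$$

Let $\mathcal H^N$ be the completion of $\mathcal S$ under $\|\cdot\|_N$. Implicit constants may depend on the order of differentiation.

**Lemma 3.1.** *For $f\in\mathcal S$ the following hold.*

1. *If $l\ge0$, $j\le N$ and $2j-l\le N$, then $\|d^{l/2}\partial^jf\|_{0,a}\lesssim\|f\|_{N,a}$. In particular,*
$$\|\partial f\|_{N,a}+\|d\,\partial^2f\|_{N,a}\lesssim\|f\|_{N+2,a},\qquad\|d\,\partial f\|_{N,a}\lesssim\|f\|_{N+1,a}.$$
2. *For $0\le l\le N$, $\|f\|_{l,a}\lesssim\|f\|_{0,a}^{1-l/N}\|f\|_{N,a}^{l/N}$.*
3. *There is $r_0=r_0(n,\alpha)$ such that $\|f\|_{N,a}\lesssim[f]_N\lesssim\|f\|_{N+r_0}$.*

*Proof.* Hardy's inequality states that $\int d^bf^2\lesssim\int d^{b+2}(f^2+|\partial f|^2)$ for $b>-1$. Applying it $(j-l)_+$ times gives (1).

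For $j\ge1$, integration by parts and (1) give

$$
\int d^{a+j}|\partial^jf|^2\lesssim\int|\partial^{j-1}f|\big(d^{a+j}|\partial^{j+1}f|+d^{a+j-1}|\partial^jf|\big)\lesssim\|f\|_{j-1,a}\|f\|_{j+1,a}.
$$

This logarithmic convexity implies (2).

By (1), $\|\partial^jf\|_0\lesssim\|f\|_{2j}$. Further uses of Hardy's inequality remove the weight $d^\alpha$, and Sobolev's inequality then gives $\|f\|_{L^\infty}\lesssim\|f\|_{r'}$ for some $r'$. For even $j$, (1) gives $\|d^{j/2}\partial^jf\|_{r'}\lesssim\|f\|_{j+r'}$. For odd $j$, apply the even case to $\partial f$. This proves the second inequality of (3), and the first is immediate. ∎

Fix

$$
\delta=\tfrac14\min\{1,\beta\},\qquad\lambda=2-3\delta\in(1,2),\qquad\omega=\ell^{-1+\delta/2}\in L^1(0,1).
$$

Let $\mathbb F=C_b([0,1);\mathcal S^n)$, graded by $\sup_\tau\|\cdot\|_N$. To $\pi$ and $\phi\in\mathbb F$ we associate

$$
X=X_0+\tau X_1+\int_0^\tau(\tau-\tau')(1-\tau')^{-\lambda}\phi(\tau')\,d\tau'.\tag{3.1}
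$$

Then $X$ extends continuously to $\tau=1$, and $\ell^{\lambda-1}X_\tau\in\mathbb F$. For a large fixed $r=r(n,\alpha)$ put

$$
M_N=1+\|(X_0,X_1,g_0)\|_{N+r}+\sup_\tau\|\phi\|_{N+r}.
$$

In Sections 3–5, $(\pi,\phi)$ ranges over a set on which:

- each $X(\tau)$ is an embedding;
- $\det\partial X$ and $g_0$ have a positive lower bound;
- $M_0$, the $e_i$ and the $z_i$ are bounded.

All constants are uniform on this set. We do not assume that $X$ solves (2.2).

A *coefficient*, written $\mathbf a,\mathbf b,\mathbf c$, is a smooth function of $y$, of bounded continuous functions of $\tau$, and of at most five $y$-derivatives of $X$, $\ell^{\lambda-1}X_\tau$, $\phi$ and $g_0$. The chain rule and Lemma 3.1 give

$$
[\mathbf c]_N\lesssim M_N,\qquad\|\mathbf c\|_{C^1(\overline B)}\lesssim1,\qquad M_l\lesssim M_N^{l/N}\quad(l\le N).\tag{3.2}
$$

Hence, for $1\le l\le N$ and any $\iota>0$,

$$
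M_l\|f\|_{N-l,a}\le\iota\|f\|_{N,a}+C_\iota M_N\|f\|_{0,a}.\tag{3.3}
$$

We say that an operator $\mathcal A$ has *order $m$* if, for all $N$,

$$
\|\mathcal Af\|_{N,a}\lesssim\|f\|_{N+m,a}+M_{N+m}\|f\|_{0,a}.
$$

By Leibniz's rule, Lemma 3.1 and (3.3), multiplication by $\mathbf c$ has order 0, $d\,\partial$ has order 1, and $\partial$ and $d\,\partial^2$ have order 2. By (3.2) and (3.3), orders add under composition.

### 3.2. Properties of the commuting operator

Let

$$
\langle U,V\rangle=\int_{X(B)}h^\alpha U\cdot V\,dx=\int_B(dg_0)^\alpha U\cdot V\,dy,\qquad(P,Q)=\int_{X(B)}h^{\alpha-1}PQ\,dx.
$$

Denote the corresponding norms by $\|\cdot\|$ and $\|\cdot\|_*$. The first inner product is independent of $\tau$.

Since $\operatorname{Div}V=h^{1-\alpha}\operatorname{div}(h^\alpha V)$ and $\alpha>0$, integration by parts leaves no boundary terms. Thus $\mathcal L$ and $\mathcal C$ are symmetric and nonpositive for $\langle\cdot,\cdot\rangle$. Moreover $\operatorname{Div}\mathcal C=0$ and $\mathcal C\nabla=0$. Consequently

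$$
\langle\nabla P,V\rangle=-(P,\operatorname{Div}V),\qquad\mathcal{LC}=\mathcal{CL}=0,\qquad\mathcal M\nabla=\nabla\mathcal D,\qquad\operatorname{Div}\mathcal M=\mathcal D\operatorname{Div}.\tag{3.4}
$$

Expanding the definitions, and using $s+1=2/\alpha$, we find

$$
(\mathcal MV)_i=h\Delta V_i+(\alpha+1)\nabla h\cdot\nabla V_i+\nabla_ih\operatorname{div}V-\nabla_jh\nabla_iV_j+\alpha V_j\nabla_i\nabla_jh,\tag{3.5}
$$

$$
\mathcal V=\mathcal N-2(\alpha+1)\nabla^2h,\qquad\mathcal N:=\mathcal C+\tfrac{2(\alpha+1)}\alpha\mathcal L.\tag{3.6}
$$

Each of $\mathcal L,\mathcal C,\mathcal M,\mathcal D$ has the form $\mathbf a\,d\,\partial^2+\mathbf b\,\partial+\mathbf c$, and therefore has order 2.

We first prove coercivity in a half-space. Primes denote tangential variables and components.

**Lemma 3.2 (Normal derivative estimates).** *In this lemma $\|\cdot\|$ is the norm of $L^2(\mathbb R^n_+,x_n^a\,dx)$. Let $\mathcal A_\flat=x_n\Delta+(a+1)\partial_n+\mathcal R$. Assume either that $a>-1$ and $\mathcal R=0$, or that $a>0$ and $\mathcal RU=(-\nabla'U_n,\operatorname{div}'U')$. Then for $U\in C_c^\infty(\overline{\mathbb R^n_+})$ and $j\ge0$,*

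$$
\|x_n^{j+1}\nabla^{2j+2}U\|\lesssim\|x_n^j\nabla^{2j}\mathcal A_\flat U\|.
$$

*Proof.* For $b\ge a+1$, integration by parts gives

$$
\int x_n^a(x_n\Delta Y+b\,\partial_nY)\cdot\partial_nY=\Big(b-\frac{a+1}2\Big)\|\partial_nY\|^2+\frac{a+1}2\|\nabla'Y\|^2\ge\frac{a+1}2\|\nabla Y\|^2.
$$

Plancherel's theorem in $x'$ gives $\|\mathcal RY\|\le\|\nabla'Y\|$. So the pairing of $\mathcal RY$ with $\partial_nY$ is at most $\frac12\|\nabla Y\|^2$ in absolute value. In both cases of the lemma we obtain

$$
\|\nabla Y\|\lesssim\|(x_n\Delta+b\,\partial_n+\mathcal R)Y\|.\tag{3.7}
$$

Put $G=\mathcal A_\flat U$ and $Y=\partial_n^i\nabla'^{\,j-i}U$. Then

$$
\big(x_n\Delta+(a+1+i)\partial_n+\mathcal R\big)Y=\partial_n^i\nabla'^{\,j-i}G-i\,\Delta'\partial_n^{i-1}\nabla'^{\,j-i}U.
$$

The last term is controlled by the case $i-1$. Induction on $i$ and (3.7) give $\|\nabla^{j+1}U\|\lesssim\|\nabla^jG\|$.

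Two integrations by parts show that $\|x_n^{i+1}\nabla^2Y\|\lesssim\|x_n^{i+1}\Delta Y\|+\|x_n^i\nabla Y\|$ for $i\ge0$. Take $Y=\nabla^{j+i}U$. The equation gives $|x_n\Delta Y|\lesssim|\nabla^{j+i}G|+|\nabla^{j+i+1}U|$. Hence

$$
\|x_n^{i+1}\nabla^{j+i+2}U\|\lesssim\|x_n^i\nabla^{j+i}G\|+\|x_n^i\nabla^{j+i+1}U\|.
$$

Iterate this for $i=0,\dots,j$. The proof ends with Hardy's inequality $\|x_n^i\nabla^{j+i}G\|\lesssim\|x_n^j\nabla^{2j}G\|$. ∎

**Lemma 3.3.** *Let $(\mathcal A,a)$ be $(\mathcal M,\alpha)$ or $(\mathcal D,\alpha-1)$. For smooth $f$ and $j\ge0$,*

$$
\|f\|_{2j+2,a}\lesssim\|\mathcal Af\|_{2j,a}+M_{2j+2}\|f\|_{0,a},\qquad
\|f\|_{2j,a}\lesssim\|\mathcal A^jf\|_{0,a}+M_{2j}\|f\|_{0,a}.
$$

*Proof.* Write $\mathcal A=\mathbf a\,d\,\partial^2+\mathbf b\,\partial+\mathbf c$, and set $\mathcal A_jf=\mathbf a\,\partial^{2j}(d\,\partial^2f)+\mathbf b\,\partial^{2j}\partial f$. We claim that

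$$
\|f\|_{2j+2,a}\lesssim\|d^j\mathcal A_jf\|_{0,a}+\|f\|_{2j+1,a}.\tag{3.8}
$$

Inserting a cutoff, or passing to a boundary chart whose last coordinate is $d$, produces only terms bounded by $d^{j+1}|\partial^{\le2j+1}f|+d^j|\partial^{\le2j}f|$. Their norms are controlled by $\|f\|_{2j+1,a}$. So it suffices to consider $f$ supported in a small patch.

On a boundary patch, freeze $\mathbf a$ and $\mathbf b$ at a boundary point. By (3.2) and Lemma 3.1, the error is at most a constant times the diameter of the patch times $\|f\|_{2j+2,a}$, so it can be absorbed. The frozen operator is the one associated with an affine $X$ and an affine $h$. Use $x$ as the variable, and rotate so that $\nabla h$ points along $e_n$. By (3.5), and by the formula $\mathcal D=h\Delta+\alpha\nabla h\cdot\nabla$, the frozen operator becomes $|\nabla h|\mathcal A_\flat$. Lemma 3.2 therefore applies.

On the remaining compact part of $B$, the principal part $h\Delta$ is uniformly elliptic. There we use the usual interior estimate, again with frozen coefficients. The partition of unity depends only on $j$ and on the uniform bounds. This proves (3.8).

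Leibniz's rule gives

$$
\|d^j(\partial^{2j}\mathcal Af-\mathcal A_jf)\|_{0,a}\lesssim\sum_{l=1}^{2j+2}M_l\|f\|_{2j+2-l,a}.
$$

Together with (3.8) and (3.3), this proves the first assertion. The second follows by induction, applying it to $\mathcal Af$ and using (3.3) again. ∎

**Lemma 3.4.** *For $\zeta>0$ and each $j$, the operator $1-\zeta\mathcal M$ is an isomorphism from $\mathcal H^{2j+2}$ to $\mathcal H^{2j}$. Moreover, $\mathcal S$ and $\mathbb F$ are tame spaces in the sense of [12].*

*Proof.* Since $\mathcal M\le0$, we have $\|f\|\le\|(1-\zeta\mathcal M)f\|$. Lemma 3.3 and interpolation then give $\|f\|_{2j+2}\le C\|(1-\zeta\mathcal M)f\|_{2j}$, where $C$ may now depend on $\zeta$ and $M_{2j+2}$.

Deform $X$ to a linear map through $t^{-1}(X(ty)-X(0))$, and then to the identity within $GL^+(n)$. Deform $g_0$ linearly to 1. The estimate is uniform along this path. At its end we have the operator $\mathcal M_0$ with $X=\mathrm{id}$ and $h=d$.

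By (3.5), $\mathcal M_0$ preserves vector polynomials of each bounded degree. Being symmetric and nonpositive, it has an orthonormal basis of polynomial eigenfunctions, and $1-\zeta\mathcal M_0$ maps onto the polynomials. These are dense, so $1-\zeta\mathcal M_0$ is surjective. The method of continuity gives the first assertion.

Lemma 3.3 also gives $\|f\|_{2j}\simeq\|(1-\mathcal M_0)^jf\|_0$. Let $\Pi_i$ be the spectral projection of $(1-\mathcal M_0)^{1/2}$ onto $[e^i,e^{i+1})$. The map $f\mapsto(\Pi_if)_i$ has the left inverse $(f_i)\mapsto\sum\Pi_if_i$. These maps exhibit $\mathcal S^n$ as a tame direct summand of the space of exponentially decreasing sequences in $\mathcal H^0$. The same formulas work for $\mathbb F$, with $C_b([0,1);\mathcal H^0)$ in place of $\mathcal H^0$. Finally, $\mathcal S$ is a direct summand of $\mathcal S^n$. ∎

Let $\mathcal J=(1-\zeta\mathcal M)^{-1}$, with $\mathcal J=1$ when $\zeta=0$. On $\mathcal S^n$ this operator is symmetric, commutes with $\mathcal L$ and $\mathcal C$, and satisfies $\|\mathcal JV\|\le\|V\|$. With $Y=\mathcal JV$, (3.4) gives

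$$
\langle\mathcal{NJ}V,V\rangle=\langle\mathcal NY,Y\rangle-\zeta\|\mathcal CY\|^2-\zeta\tfrac{2(\alpha+1)}\alpha\|\mathcal LY\|^2\le0.\tag{3.9}
$$

## 4. Basic energy

Let $\mathcal F'\theta$ be the derivative of $\mathcal F$ with respect to $X$ in the direction $\theta$. It includes the dependence on $X_\tau$. For $f\in\mathbb F$ we study

$$
\theta_{\tau\tau}-\mathcal F'\theta=\ell^{-\lambda}f,\qquad\theta(0)=\theta_\tau(0)=0.\tag{4.1}
$$

Write $u=X_\tau$. For any quantity $\varphi[X]$, let $\varphi^\sharp=\varphi'\theta-\theta\cdot\nabla\varphi$ be its variation at fixed $x$. This operation commutes with $\nabla$. Put

$$
q=h^\sharp=-\tfrac1\alpha\operatorname{Div}\theta,\qquad v=u^\sharp=\theta_\tau-\theta\cdot\nabla u.
$$

The identity $h_\tau=-\frac1\alpha h\operatorname{div}u$ holds for every $X$, so we may linearize it. We also differentiate $v$, using $(\nabla u)_\tau=\nabla X_{\tau\tau}-(\nabla u)^2$. This gives

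$$
q_\tau=-\tfrac1\alpha\operatorname{Div}v-\tfrac1\alpha q\operatorname{div}u,\qquad
v_\tau=\theta_{\tau\tau}-v\cdot\nabla u-\theta\cdot\nabla X_{\tau\tau}.\tag{4.2}
$$

Next, $\mathcal F'\theta=\mathcal F^\sharp+\theta\cdot\nabla\mathcal F$, and

$$
\mathcal K^\sharp=\alpha\mathcal L\nabla q+\alpha\nabla(q\Delta h),\qquad
(\mathcal Vu)^\sharp=\mathcal Vv+q\operatorname{div}S(u)+(\alpha+1)S(u)\nabla q.
$$

Introduce the weighted unknowns

$$
\vartheta=\ell^\delta\theta,\qquad V=\ell^{\lambda/2}v,\qquad Q=\alpha\sigma\ell^{\lambda/2}q,\qquad P=\alpha\varsigma\ell^{\lambda/2}q.\tag{4.3}
$$

Both $\ell^{\lambda-1}u$ and $\ell^\lambda\nabla(\mathcal F-X_{\tau\tau})$ are coefficients. Moreover $\omega=\ell^{-\lambda/2-\delta}\ge\ell^{1-\lambda}$. Using (3.6), we see that (4.1) gives the following system with $\mathcal J=1$:

$$
\begin{aligned}
\vartheta_\tau+\tfrac{m_1}\ell\vartheta&=\omega\,\mathbf c(\vartheta,V),\\
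V_\tau+\tfrac{m_2}\ell V&=\sigma\mathcal{LJ}\nabla Q-\varsigma\mathcal J\nabla P+\nu\sigma\mathcal{NJ}V+\tfrac1\ell\nabla(HQ)+\omega\,\mathbf c(\vartheta,V,Q,\nabla Q,f),\\
Q_\tau+\tfrac{m_3}\ell Q&=-\sigma\operatorname{Div}\mathcal JV+\omega\,\mathbf c\,Q,\\
P_\tau+\tfrac{m_4}\ell P&=-\varsigma\operatorname{Div}\mathcal JV+\omega\,\mathbf c\,P.
\end{aligned}\tag{4.4}
$$

Here $\mathbf c(\cdots)$ is a linear combination of its arguments with coefficients, and

$$
H=\tfrac1\alpha(z_1+kz_2h^{k-1}),\qquad(m_1,m_2,m_3,m_4)=\big(\delta,\tfrac\lambda2,\tfrac\lambda2+b_1,\tfrac\lambda2+b_2\big).
$$

In both cases (L) and (G), every $m_i$ is at least $\delta/2$.

Conversely, take a solution of (4.4) with $\mathcal J=1$ and zero data. Define $\theta=\ell^{-\delta}\vartheta$, and define $q,v$ from $\theta$ as above. The first equation gives $V=\ell^{\lambda/2}v$. By (4.2), the differences between $Q,P$ and the expressions in (4.3) solve homogeneous linear ODEs with zero data, so they vanish. The second equation is then (4.1). Thus the two problems are equivalent.

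We allow any $\zeta\ge0$ in (4.4), in order to construct solutions later. The field $W=\nabla Q$ satisfies

$$
W_\tau+\tfrac{m_3}\ell W=-\sigma\mathcal{LJ}V+\omega\,\mathbf c(Q,W).\tag{4.5}
$$

Define

$$
E_0=\|\vartheta\|^2+\|V\|^2+\|W\|^2+\|P\|_*^2+\|Q\|_*^2,\qquad|z|=\sup_\tau(|z_1|+|z_2|).
$$

**Proposition 4.1.** *There is $z_*>0$ with the following property. If $|z|\le z_*$, every solution of (4.4) in $C^1([0,1);\mathcal S)$ with zero data satisfies*

$$
\sup_\tau E_0\lesssim\sup_\tau\|f\|_0^2,
$$

*uniformly in $\zeta\ge0$.*

*Proof.* Differentiate $E_0$, using (4.4) and (4.5). The principal terms behave as follows.

- The capillary terms cancel, because $\langle\mathcal{LJ}W,V\rangle=\langle\mathcal{LJ}V,W\rangle$.
- The pressure terms cancel, because $\langle\mathcal J\nabla P,V\rangle=-(P,\operatorname{Div}\mathcal JV)$.
- The viscous term is nonpositive, by (3.9) and $\nu\sigma\ge0$.
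- The equation for $Q$ contributes $\sigma\langle\mathcal JV,W\rangle$, which is $O(E_0)$.

The weight in $\|\cdot\|_*$ has logarithmic time derivative $O(\omega)$, and $|H|+|\nabla H|\lesssim|z|$. Hence

$$
\tfrac12E_0'+\frac\delta{2\ell}E_0\le\frac{C_0|z|}\ell E_0+C\omega\big(E_0+\|f\|_0^2\big).
$$

Choose $z_*$ so that $C_0z_*\le\delta/4$ and $\|H\|_{L^\infty}\le\delta/4$. Gronwall's inequality concludes the proof, since $\omega\in L^1$. ∎

## 5. Higher-order energy estimates

For $j\ge1$ set

$$
E_j=\|\mathcal M^j\vartheta\|^2+\|\mathcal M^jV\|^2+\|\mathcal M^jW\|^2+\|\mathcal D^jP\|_*^2,
$$

$$
N_j=\|(\vartheta,V,W,Q)\|_{2j}+\|P\|_{2j,\alpha-1},\qquad
R_j=\sup_\tau\|f\|_{2j}+M_{2j}\sup_\tau\|f\|_0.
$$

**Proposition 5.1.** *Under the hypotheses of Proposition 4.1, $\sup_\tau N_j\lesssim R_j$ for every $j\ge1$, uniformly in $\zeta\ge0$. The threshold $z_*$ does not depend on $j$.*

### 5.1. Estimates on lower-order terms

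By Proposition 4.1, $M_{2j}E_0^{1/2}\lesssim R_j$. Since $\partial Q=(\partial X)^TW$,

$$
\|Q\|_{2j}\lesssim\|Q\|_0+\|\partial Q\|_{2j-1}\lesssim\|W\|_{2j-1}+R_j.
$$

Lemma 3.3 and interpolation therefore give, for every $\iota>0$,

$$
N_j\lesssim E_j^{1/2}+R_j,\qquad\|Q\|_{2j}+\|W\|_{2j-1}\le\iota E_j^{1/2}+C_\iota R_j.\tag{5.1}
$$

The operators $\omega^{-1}\partial_\tau\mathcal M$ and $\omega^{-1}\partial_\tau\mathcal D$ have the form $\mathbf a\,d\,\partial^2+\mathbf b\,\partial+\mathbf c$. Hence $\omega^{-1}[\partial_\tau,\mathcal M^j]$ and $\omega^{-1}[\partial_\tau,\mathcal D^j]$ have order $2j$. The same is true of $\mathcal M^j\mathbf c$ and $\mathcal D^j\mathbf c$. By (5.1), all these terms together contribute at most

$$
C\omega(E_j+R_j^2)\tag{5.2}
$$

to $E_j'$.

It remains to estimate the non-integrable term $\ell^{-1}\nabla(HQ)$. Since $H$ is scalar, $[\mathcal M,H]$ has the form $\mathbf a\,d\,\partial+\mathbf b$, which has order 1. So $[\mathcal M^j,H]$ has order $2j-1$. Write

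$$
\mathcal M^j\nabla(HQ)=H\mathcal M^jW+[\mathcal M^j,H]W+\mathcal M^j(Q\nabla H).
$$

Use $\|H\|_{L^\infty}\le\delta/4$ for the first term. Use (5.1), with $\iota$ small depending on $j$, for the other two. We obtain

$$
\big|\langle\mathcal M^j\nabla(HQ),\mathcal M^jV\rangle\big|\le\Big(\frac\delta4+\frac\delta8\Big)E_j+CR_j^2.\tag{5.3}
$$

### 5.2. Proof of Proposition 5.1

Apply $\mathcal M^j$ to the equations for $\vartheta,V,W$, and apply $\mathcal D^j$ to the equation for $P$. Test with $\mathcal M^j\vartheta$, $\mathcal M^jV$, $\mathcal M^jW$ and $\mathcal D^jP$, respectively. By (3.4) and (3.9),

$$
\begin{aligned}
\langle\mathcal M^j\mathcal{LJ}W,\mathcal M^jV\rangle-\langle\mathcal M^j\mathcal{LJ}V,\mathcal M^jW\rangle&=0,\\
\langle\mathcal M^j\mathcal J\nabla P,\mathcal M^jV\rangle+(\mathcal D^j\operatorname{Div}\mathcal JV,\mathcal D^jP)&=0,\\
\langle\mathcal M^j\mathcal{NJ}V,\mathcal M^jV\rangle&\le0.
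\end{aligned}
$$

Thus none of the three principal stresses leaves a commutator. Combining this with (5.2), (5.3), $m_i\ge\delta/2$ and $\omega\le1/\ell$, we get

$$
E_j'+\frac\delta{4\ell}E_j\le C\omega E_j+\frac C\ell R_j^2.
$$

Since $E_j(0)=0$ and $\omega\in L^1$,

$$
E_j(\tau)\lesssim R_j^2\int_0^\tau\Big(\frac{1-\tau}{1-\tau'}\Big)^{\delta/4}\frac{d\tau'}{1-\tau'}\le\frac4\delta R_j^2.
$$

The proposition follows from (5.1). ∎

## 6. Proof of main theorems

### 6.1. The existence

Define $\Phi(\pi,\phi)=\phi-\ell^\lambda\mathcal F$, with $X$ given by (3.1). Then $X$ solves (2.2) exactly when $\Phi=0$.

The functions $\ell^\lambda\sigma^2$, $\ell^\lambda\varsigma^2$ and $\ell^{\lambda-1}\sigma$ are bounded. So $\Phi$ is composed of tame linear maps and smooth pointwise functions, which are tame by (3.2). Its derivatives have the same form. Hence $\Phi$ is a smooth tame map into $\mathbb F$.

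**Lemma 6.1.** *If $|z|\le z_*$, then $\partial_\phi\Phi$ is invertible on $\mathbb F$. There is a fixed $r_1$ such that $\psi=(\partial_\phi\Phi)^{-1}f$ satisfies, for all $N$,*

$$
\sup_\tau\|\psi\|_N\lesssim\sup_\tau\|f\|_{N+r_1}+M_{N+r_1}\sup_\tau\|f\|_0.\tag{6.1}
$$

*Proof.* The equation $\partial_\phi\Phi\,\psi=f$ is (4.1) with $\psi=\ell^\lambda\theta_{\tau\tau}$. Uniqueness follows from Proposition 4.1.

For existence, take $\zeta>0$. By Lemma 3.4, (4.4) is a linear ODE in the Banach space

$$
\{(\vartheta,V,Q,P):\ \vartheta,V,Q,\partial Q,P,\partial P\in\mathcal H^{2j}\}.
$$

Its generator is bounded and depends continuously on $\tau\in[0,1)$. Here we use $\nabla\operatorname{Div}\mathcal J=\mathcal{LJ}$, which is bounded on $\mathcal H^{2j}$. Since $j$ is arbitrary, the solution with zero data lies in $C^1([0,1);\mathcal S)$.

Proposition 5.1 bounds this solution in every norm, uniformly in $\zeta$. We have $\|\mathcal M^j\mathcal JV\|\le\|\mathcal M^jV\|$, so by Lemma 3.3 the operator $\mathcal J$ is bounded on each $\mathcal H^{2j}$ uniformly in $\zeta$. The time derivatives are therefore uniformly bounded on compact subintervals. Also $\mathcal J-1=\zeta\mathcal{MJ}$. The Arzelà–Ascoli theorem lets us send $\zeta\to0$, and we obtain a solution of (4.1) with the bounds of Proposition 5.1.

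Finally, $\psi=f+\ell^\lambda\mathcal F'\theta$. The functions $\ell^{\lambda-\delta}\varsigma^2$ and $\ell^{\lambda-\delta-1}\sigma$ are bounded, and $\ell^{\lambda/2}\theta_\tau=V+\mathbf c\,\vartheta$. So $\ell^\lambda\mathcal F'\theta$ is a combination, with coefficients, of at most four $y$-derivatives of $\vartheta$ and $V$. This gives $\psi\in\mathbb F$ and (6.1). ∎

We use the following form of the Nash–Moser theorem [12, Theorems II.3.1.1 and III.1.1.1].

> Let $\Psi$ be a smooth tame map from an open subset of a tame space to a tame space. Suppose that $D\Psi$ is invertible at every point, and that the family of inverses is continuous and tame. Then $\Psi$ is locally invertible, and its local inverses are smooth and tame.

**Proposition 6.2.** *Suppose that $\Phi(\bar\pi,\bar\phi)=0$, that $\bar z_1=\bar z_2=0$, and that $\bar X(\tau)$ is an embedding for all $\tau\in[0,1]$. Then there are neighbourhoods $\mathcal U_1$ of $\bar\pi$ and $\mathcal U_2$ of $\bar\phi$ with the following properties.*

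- *For each $\pi\in\mathcal U_1$ there is exactly one $\phi(\pi)\in\mathcal U_2$ with $\Phi(\pi,\phi(\pi))=0$.*
- *The map $\pi\mapsto\phi(\pi)$ is smooth.*
- *The corresponding $X(\tau)$ is an embedding for all $\tau\in[0,1]$.*

*Proof.* Embeddings form an open set in $C^1$, and $\{\bar X(\tau):\tau\in[0,1]\}$ is compact. So the standing assumptions of Section 3.1, together with $|z|\le z_*$, hold on a neighbourhood of $(\bar\pi,\bar\phi)$.

Set $\Psi(\pi,\phi)=(\pi,\Phi(\pi,\phi))$. Its derivative is block triangular. By Lemma 6.1 it is invertible, with a tame family of inverses. This family is continuous, by (6.1) and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. The spaces are tame by Lemma 3.4. Apply the Nash–Moser theorem and define $\phi(\pi)$ by $\Psi^{-1}(\pi,0)=(\pi,\phi(\pi))$. ∎

In the applications below, $\eta$ is $C^2$ in time with values in $\mathcal S^n$. Equation (2.1) then shows that it is smooth in $(t,y)$.

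**Proof of Theorem 2.1.** Use the scaling (L). As $T\to0$, the parameters converge to a point $\bar\pi$ with $e_1=e_2=0$, $z_1=z_2=0$ and $X_1=0$. At this point $\bar\phi=0$ and $\bar X\equiv\eta_0$ solve (2.2).

For small $T$, Proposition 6.2 gives a solution on $[0,T)$. Take $T_*=T/2$. The same proposition gives the uniformity of $T_*$ and the smooth dependence on the data.

Now let $\eta$ be any smooth solution with the given data. Its rescaling corresponds to $\phi=T^2\ell^\lambda\eta_{tt}(T\tau)$, which tends to 0 in $\mathbb F$ as $T\to0$. So $\phi\in\mathcal U_2$ for small $T$. Any two smooth solutions therefore agree for a short time. Restarting at the last time of agreement proves uniqueness. ∎

**Proof of Theorem 2.2.** Use the scaling (G).

(1) As $\Lambda\to\infty$ and $\nu\to0$, the parameters converge to a point with $e_i=0$ and $z_i=0$. For $k\ge2$ this uses $(k-1)n\ge\alpha$. At that point $\bar\phi=0$ and $\bar X=(1-\tau)\eta_0+\tau U$ solve (2.2).

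For $\Lambda$ large and $\nu$ small, Proposition 6.2 gives a solution $X$ that is an embedding up to $\tau=1$. Then $\eta=(1+\Lambda t)X$ is global, and $\eta(t)/(1+t)\to\Lambda X(1)$.

(2) Take $\Lambda=1$. The map $\bar X=\bar\eta/(1+t)$ is a continuous family of embeddings on $[0,1]$, and $\bar z_1=\bar z_2=0$. Equation (2.2) shows that

$$
\bar\phi=\ell^\lambda\big(\sigma^2\mathcal K[\bar X]-\alpha\varsigma^2\nabla h\big)\in\mathbb F.
$$

So Proposition 6.2 applies. By (2.3) and (3.1), $\eta_t$ depends continuously on $(\pi,\phi)$, uniformly in $t$. This gives the stability statement. ∎

### 6.2. The vanishing viscosity and capillarity limit

**Proof of Theorem 2.3.** Keep $T$, or $\Lambda$, fixed. In either scaling, $\pi$ is a smooth function of $(\sqrt\varepsilon,\sqrt\nu)$ near $(\sqrt{\varepsilon_0},0)$, and it stays in $\mathcal U_1$. So the solutions exist on $I$. Over a compact set of these parameters, $\phi$ is bounded in every norm of $\mathbb F$.

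The right side of (2.1) is affine in $\varepsilon^2$ and $\varepsilon\nu$. Differentiating $\Phi=0$ along a smooth path of parameters therefore gives

$$
\partial_\phi\Phi\,\dot\phi=\dot{(\varepsilon^2)}\,F_1+\dot{(\varepsilon\nu)}\,F_2,
$$

where $F_1$ and $F_2$ are bounded in every norm of $\mathbb F$. By (6.1), for every $N$,

$$
\sup_\tau\|\dot\phi\|_N\le C_N\big(|\dot{(\varepsilon^2)}|+|\dot{(\varepsilon\nu)}|\big).
$$

Integrate this along monotone paths from $(\varepsilon_0,0)$ to $(\varepsilon,0)$, and from $(\varepsilon,0)$ to $(\varepsilon,\nu)$. We obtain

$$
\sup_\tau\|\phi^{\varepsilon,\nu}-\phi^{\varepsilon_0,0}\|_N\le C_N\big(|\varepsilon^2-\varepsilon_0^2|+\varepsilon\nu\big).
$$

In case (L), $\eta_t=X_\tau/T$ and $\tau\le1/2$. In case (G), $\eta_t=\Lambda(X+\ell X_\tau)$. In both cases, (3.1) and Lemma 3.1 turn the last bound into the stated estimate. ∎
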